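\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Construction}[Theorem]{Construction}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Sph}{\mathcal{S}}

\begin{document}

\title{\bf Mutually Orthogonal Resolutions of the Spherical Steiner 3-Designs: Constructions and Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A resolution of a Steiner system partitions its blocks into parallel classes. Two resolutions are orthogonal if a class of one and a class of the other never share two blocks. For Steiner $3$-designs, orthogonal resolutions have been studied mainly for block size four. We consider the spherical geometry $\Sph(q,n)$, the classical $\mathrm{S}(3,q+1,q^n+1)$, and determine all $q\geq 3$ and $n\geq 2$ for which it is doubly resolvable: this happens exactly when $n$ is odd. More precisely, for every prime power $q$ and every odd $n\geq 3$ we construct $q(q-1)/2$ mutually orthogonal resolutions of $\Sph(q,n)$. The construction is explicit, and $\mathrm{AGL}(1,q^n)$ acts transitively on the classes of each resolution. In particular, there are doubly resolvable Steiner $3$-designs of order $q^3+1$ for every block size $q+1\geq 4$. When $n$ is even there is no resolution. In that case the same construction determines the chromatic index of $\Sph(q,n)$ to within a factor $1+q^{2-n}$.
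\end{abstract}

\section{Introduction and preliminaries}

A {\em Steiner system} $\mathrm{S}(t,k,v)$ is a pair $(X,\BB)$, where $X$ is a set of $v$ points and $\BB$ is a family of $k$-subsets of $X$, called {\em blocks}, such that any $t$ points lie in exactly one block. An $\mathrm{S}(3,4,v)$ is a {\em Steiner quadruple system} $\mathrm{SQS}(v)$. A set of pairwise disjoint blocks is a {\em partial parallel class} ($\mathrm{PPC}$), and it is a {\em parallel class} ($\mathrm{PC}$) if it covers $X$. The {\em chromatic index} $\chi'(\mathcal{D})$ of a Steiner system $\mathcal{D}$ is the least number of $\mathrm{PPC}$s into which its blocks can be partitioned. A partition of $\BB$ into $\mathrm{PC}$s is a {\em resolution}. Clearly a resolution can exist only if $k$ divides $v$.

Two resolutions $\mathcal{R}$ and $\mathcal{R}'$ are {\em orthogonal} if $|\PP\cap\PP'|\leq 1$ for all $\PP\in\mathcal{R}$ and $\PP'\in\mathcal{R}'$. A system with two orthogonal resolutions is {\em doubly resolvable}. For $t=k=2$, a pair of orthogonal resolutions is a Room square, and a larger set of mutually orthogonal resolutions is a Room cube. A classical finite field construction, going back to Mullin and Nemeth \cite{MN}, gives $(q-1)/2$ mutually orthogonal resolutions of $\mathrm{S}(2,2,q+1)$ for each prime power $q\equiv 3\pmod 4$; see the survey \cite{DS}.

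Much less is known for $t\geq 3$. The spectrum of resolvable quadruple systems was determined by Hartman \cite{Hartman87} and by Ji and Zhu \cite{JiZhu}. Hartman \cite{Hartman80} began the study of doubly resolvable quadruple systems, and Xu, Bao and Ji \cite{XBJ} constructed an infinite family of them with orders of the form $2^{2n+1}$. Kramer, Magliveras and Mesner \cite{KMM} found orthogonal resolutions of $\mathrm{S}(5,8,24)$. For fixed $t$ and $k$, Keevash \cite{Keevash} proved that a resolvable $\mathrm{S}(t,k,v)$ exists for all sufficiently large admissible $v$. His theorem does not decide whether a prescribed system can be resolved. We are not aware of an explicit infinite family of doubly resolvable Steiner $3$-designs with blocks of size greater than four.

The natural candidates are the spherical geometries. Throughout the paper $q$ is a prime power, $n\geq 2$, and
$$K=\F_q,\qquad F=\F_{q^n},\qquad X=F\cup\{\infty\},\qquad L=K\cup\{\infty\}.$$
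The group $G=\mathrm{PGL}(2,F)$ acts sharply $3$-transitively on $X$, and the stabilizer of the set $L$ is $H=\mathrm{PGL}(2,K)$. The sets $gL$ with $g\in G$ are the blocks of an $\mathrm{S}(3,q+1,q^n+1)$, the {\em spherical geometry} $\Sph(q,n)$. The number of blocks and the number of blocks through a point are, respectively,
\begin{equation}\label{br}
b=\frac{q^{n-1}(q^{2n}-1)}{q^2-1},\qquad r=\frac{q^{n-1}(q^n-1)}{q-1}.
\end{equation}
The following theorem shows the place of these systems among Steiner $3$-designs.

\begin{Theorem}[{\cite{Kantor}}]\label{kantor}
Let $3<k<v$. An $\mathrm{S}(3,k,v)$ with a $3$-transitive automorphism group is the design of points and planes of a binary affine space, a spherical geometry, or the Witt design $\mathrm{S}(3,6,22)$.
\end{Theorem}

The block size $q+1$ divides $q^n+1$ if and only if $n$ is odd. Laue \cite{Laue} developed a method for resolving designs by means of their automorphism groups, and obtained infinite families of resolvable spherical geometries. We therefore claim no priority for the existence of a single resolution. The problem solved here is the existence of orthogonal resolutions. We prove that $\Sph(q,n)$ has $q(q-1)/2$ mutually orthogonal resolutions whenever $n$ is odd, with no exceptions and no condition on the size of $q$ or $n$.

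For even $n$ one asks for the chromatic index instead. The theorem of Pippenger and Spencer \cite{PS} gives $\chi'(\Sph(q,n))=(1+o(1))r$ when $q$ is fixed and $n\to\infty$. We show that $\chi'(\Sph(q,n))-r$ then has order of magnitude $q^n$, which is the order of $\sqrt r$. Our bounds are explicit and hold for all $q$, but they do not give the exact value.

Section 2 contains the constructions. Subsection 2.1 shows how to obtain a resolution by attaching a parallel class to every block in a symmetric way, and Subsection 2.2 finds such attachments in the spherical geometries. In Section 3 we prove orthogonality, derive its consequences, and treat even $n$. Section 4 lists some problems that remain open.

\section{Constructions}

\subsection{Generic constructions}

A {\em neighbor system} on a Steiner system $(X,\BB)$ assigns to every block $B$ a $\mathrm{PPC}$ $\PP(B)$, whose blocks are disjoint from $B$, in such a way that
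\begin{equation}\label{sym}
B'\in\PP(B)\quad\Longleftrightarrow\quad B\in\PP(B').
\end{equation}
The {\em hole} of $B$ is the set of points not covered by $\PP(B)$; it contains $B$. We write $\PP[B]=\PP(B)\cup\{B\}$, which is again a $\mathrm{PPC}$.

\begin{Construction}\label{C1}
Suppose that $(X,\BB)$ has a neighbor system, and let $z\in X$. The $\mathrm{PPC}$s $\PP[B]$ with $z\in B$ are pairwise disjoint. They contain every block, except for the blocks $B'$ such that $z$ lies in the hole of $B'$ but not in $B'$. In particular, if every block equals its hole, then these $\mathrm{PPC}$s form a resolution.
\end{Construction}

\proof
Let $z\in B$. The only member of $\PP[B]$ through $z$ is $B$. Hence a block through $z$ lies in exactly one of the listed classes, namely its own.

Now let $B'$ be a block with $z\notin B'$. By (\ref{sym}), the listed classes containing $B'$ correspond to the blocks of $\PP(B')$ through $z$. There is no such block if $z$ is in the hole of $B'$, and there is exactly one otherwise. Finally, if $B$ equals its hole, then $\PP[B]$ is a $\mathrm{PC}$.
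\qed

\medskip
In a block-transitive system it suffices to describe the neighbors of one block.

\begin{Construction}\label{C2}
Let $\Gamma$ be a group of automorphisms of $(X,\BB)$ that is transitive on blocks, and let $B_0\in\BB$. Suppose that $\PP$ is a $\mathrm{PPC}$, consisting of blocks disjoint from $B_0$, such that
\begin{itemize}
\item[$(1)$] $\PP$ is invariant under the stabilizer of $B_0$ in $\Gamma$;
\item[$(2)$] for every $B\in\PP$, some element of $\Gamma$ interchanges $B_0$ and $B$.
\end{itemize}
Then $\PP(gB_0)=g\PP$, $g\in\Gamma$, defines a neighbor system, and $\PP(gB)=g\PP(B)$ for all $g\in\Gamma$ and $B\in\BB$.
\end{Construction}

\proof
By (1), $g\PP$ depends only on the block $gB_0$. The last assertion follows from the definition. It is therefore enough to check (\ref{sym}) when one of the two blocks is $B_0$ and the other is a block $B\in\PP$. If $\sigma\in\Gamma$ interchanges them, then $\PP(B)=\sigma\PP$ contains $\sigma B=B_0$.
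\qed

\subsection{Constructions in the spherical geometries}

Let $\Omega$ be the set of elements of $F$ whose degree over $K$ is at least three. Then
\begin{equation}\label{omega}
X\setminus\Omega=
\begin{cases}
L, & \text{if $n$ is odd},\\
\F_{q^2}\cup\{\infty\}, & \text{if $n$ is even}.
\end{cases}
\end{equation}
The group $H$ preserves $\Omega$. A finite fixed point of a nonidentity element of $H$ is a root of a nonzero polynomial over $K$ of degree at most two. Hence $H$ acts semiregularly on $\Omega$.

Let $\mathcal{I}$ be the set of monic irreducible quadratic polynomials in $K[T]$, so that $|\mathcal{I}|=q(q-1)/2$. For $f\in\mathcal{I}$ choose a root $\omega\in\F_{q^2}$. For $h\in H$, let $h\cdot f\in\mathcal{I}$ be the minimal polynomial of $h(\omega)$, and let $C_f$ be the stabilizer of $\omega$ in $H$. Neither depends on the choice of the root, because $H$ commutes with the map $y\mapsto y^q$. Thus $H$ acts on $\mathcal{I}$, the subgroup $C_f$ fixes $f$, and
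\begin{equation}\label{conj}
hC_fh^{-1}=C_{h\cdot f}.
\end{equation}
For $f\in\mathcal{I}$ and $x\in\Omega$ we have $f(x)\neq0$, so the formula
$$\sigma_{f,x}(y)=x+\frac{f(x)}{y-x}$$
defines an involution in $G$. It interchanges $x$ and $\infty$.

\begin{Lemma}\label{orbit}
Let $f\in\mathcal{I}$. The group $C_f$ is transitive on $L$. For every $x\in\Omega$, the orbit $C_fx$ is a block, namely
\begin{equation}\label{block}
C_fx=\sigma_{f,x}(L)=\{x\}\cup\Big\{x+\frac{f(x)}{t-x}:t\in K\Big\}.
\end{equation}
\end{Lemma}

\proof
Write $f=T^2+a_1T+a_0$. The element $y\mapsto(\alpha y+\beta)/(\gamma y+\delta)$ of $H$ fixes a root of $f$ if and only if $\gamma T^2+(\delta-\alpha)T-\beta=\gamma f$. If $\gamma=0$, it is the identity. Otherwise we may take $\gamma=-1$ and $\delta=t\in K$, which gives
$$c_t(y)=\frac{(t+a_1)y+a_0}{t-y}.$$
The determinant here is $f(t)\neq 0$, so $C_f=\{1\}\cup\{c_t:t\in K\}$. Since $c_t(t)=\infty$, this group is transitive on $L$. Moreover,
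$$c_t(x)=x+\frac{f(x)}{t-x}=\sigma_{f,x}(t)\quad\text{and}\quad x=\sigma_{f,x}(\infty),$$
which proves (\ref{block}).
\qed

\medskip
A {\em labeling} is a map $\varphi:\Omega\to\mathcal{I}$ such that $\varphi(hx)=h\cdot\varphi(x)$ for all $h\in H$ and $x\in\Omega$. By semiregularity, a labeling may be prescribed arbitrarily on a set of representatives of the $H$-orbits on $\Omega$, and it is then determined.

\begin{Construction}\label{C3}
Let $\varphi$ be a labeling, and put
$$\PP_\varphi=\{C_{\varphi(x)}x:x\in\Omega\}.$$
Then $\PP_\varphi$ is an $H$-invariant partition of $\Omega$ into blocks. The rule $\PP_\varphi(gL)=g\PP_\varphi$, $g\in G$, defines a neighbor system on $\Sph(q,n)$ in which the hole of $gL$ is $g(X\setminus\Omega)$.
\end{Construction}

\proof
By Lemma \ref{orbit}, the members of $\PP_\varphi$ are blocks. They lie in $\Omega$ and cover $\Omega$. If $y=cx$ with $c\in C_{\varphi(x)}$, then $\varphi(y)=c\cdot\varphi(x)=\varphi(x)$, and so $C_{\varphi(y)}y=C_{\varphi(x)}x$. Hence two members with a common point coincide.

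For $h\in H$, (\ref{conj}) gives $hC_{\varphi(x)}x=C_{\varphi(hx)}hx$, so the partition is $H$-invariant. By (\ref{block}), the involution $\sigma_{\varphi(x),x}$ interchanges $L$ and $C_{\varphi(x)}x$. Now apply Construction \ref{C2} with $\Gamma=G$ and $B_0=L$.
\qed

\medskip
\noindent{\bf Remark:} The class containing a given block is easy to compute. Every block avoiding $\infty$ has the form $gL$, where $g(y)=\alpha+\beta/(y-x)$, $\beta\neq 0$ and $x\in F\setminus K$. If $x\in\Omega$ and $f=\varphi(x)$, then by (\ref{block}) its neighbor through $\infty$ is
$$\{\infty\}\cup\Big\{\alpha+\frac{\beta(t-x)}{f(x)}:t\in K\Big\}.$$

\section{Existence and applications}

We first assume that $n$ is odd, so that $\Omega=F\setminus K$. For a labeling $\varphi$, Constructions \ref{C1} and \ref{C3} give the resolution
$$\mathcal{R}_\varphi=\{\PP_\varphi[B]:B\text{ is a block through }\infty\}.$$
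Two labelings $\varphi,\psi$ are {\em discordant} if $\varphi(x)\neq\psi(x)$ for all $x\in\Omega$. Our aim is to show that discordant labelings give orthogonal resolutions. Angle brackets denote the span over $K$.

\begin{Lemma}\label{span}
Let $n$ be odd and $x,y\in\Omega$. If $\langle 1,y,y^2\rangle=\lambda\langle 1,x,x^2\rangle$ for some $\lambda\in F^*$, then $y\in Hx$.
\end{Lemma}

\proof
There are nonzero polynomials $p_0,p_1,p_2\in K[T]$ of degree at most two with $y^i=\lambda p_i(x)$ for $i=0,1,2$. In particular, $y=p_1(x)/p_0(x)\in K(x)$. The degree of $x$ over $K$ is odd and at least three.

If this degree is three, then $x$ and $y$ lie in $\F_{q^3}\setminus K$. This set has $q^3-q=|H|$ elements, and $H$ acts semiregularly on it. It is therefore a single orbit.

Suppose that the degree is at least five. The polynomial $p_1^2-p_0p_2$ has degree at most four and vanishes at $x$, so it is zero. Write $p_1/p_0=s_1/s_0$ with $s_0,s_1\in K[T]$ coprime. Then $p_0s_1^2=p_2s_0^2$, whence $s_0^2\mid p_0$ and $s_1^2\mid p_2$. Thus $s_0$ and $s_1$ have degree at most one. Since $y=s_1(x)/s_0(x)$ is not in $K$, the function $s_1/s_0$ is not constant, and it represents an element of $H$.
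\qed

\begin{Lemma}\label{second}
Let $n$ be odd and let $\varphi,\psi$ be discordant labelings. For $B\in\PP_\varphi$, let $\Lambda(B)$ be the block of $\PP_\psi(B)$ through $\infty$. Then $\Lambda(B)\neq L$, and the map $B\mapsto\Lambda(B)$ is injective on $\PP_\varphi$.
\end{Lemma}

\proof
The block $\Lambda(B)$ exists because $B$ is its own hole and $\infty\notin B$. Choose $x\in B$, and put $f=\varphi(x)$ and $e=\psi(x)$. Then $B=\sigma_{f,x}(L)$, so $\PP_\psi(B)=\sigma_{f,x}\PP_\psi$. Since $\sigma_{f,x}(x)=\infty$, we have $\Lambda(B)=\sigma_{f,x}(C_ex)$. Applying (\ref{block}) to $e$, we obtain
\begin{equation}\label{line}
\Lambda(B)=\{\infty\}\cup(u+\rho K),\qquad\text{where }\ \rho=\frac{f(x)}{e(x)},\quad u=(1-\rho)x.
\end{equation}

The three polynomials $e$, $f$ and $T(e-f)$ have degree at most two, as $e$ and $f$ are monic. They are linearly independent over $K$. Indeed, a relation $\alpha e+\beta f+\gamma T(e-f)=0$ can be written as
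$$(\alpha+\gamma T)e=(\gamma T-\beta)f.$$
Since $e$ and $f$ are distinct monic irreducible quadratics, $f$ divides $\alpha+\gamma T$. Hence $\alpha=\gamma=0$, and then $\beta=0$.

The values of these three polynomials at $x$ are $e(x)$, $e(x)\rho$ and $e(x)u$. As $x$ has degree at least three, it follows that
\begin{equation}\label{indep}
1,\rho,u\ \text{ are linearly independent over }K,\qquad
\langle 1,\rho,u\rangle=e(x)^{-1}\langle 1,x,x^2\rangle .
\end{equation}
In particular, $\Lambda(B)\neq L$.

Now suppose that $B'\in\PP_\varphi$ and $\Lambda(B')=\Lambda(B)$, and choose $y\in B'$. By (\ref{line}), the space $\langle 1,\rho,u\rangle$ is spanned by $1$ and the finite points of $\Lambda(B)$, so it depends only on $\Lambda(B)$. Applying (\ref{indep}) to both $x$ and $y$, and then using Lemma \ref{span}, we get $y=hx$ for some $h\in H$. Since $\PP_\varphi$ is an $H$-invariant partition, $B'=hB$.

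The group $C_f$ is transitive on $L$, so $h=ac$, where $c\in C_f$ and $a\in H$ fixes $\infty$. As $cB=B$, we have $B'=aB$. Therefore
$$\Lambda(B)=\Lambda(aB)=a\Lambda(B).$$
Write $a(z)=\mu z+\nu$ with $\mu\in K^*$ and $\nu\in K$. Then $\mu u+\nu\in u+\rho K$, and (\ref{indep}) forces $\mu=1$ and $\nu=0$. Hence $B'=B$.
\qed

\begin{Theorem}\label{main}
Let $q$ be a prime power and let $n\geq 3$ be odd. Then $\Sph(q,n)$ has $q(q-1)/2$ mutually orthogonal resolutions. Each of them is invariant under $\mathrm{AGL}(1,q^n)$, which acts transitively on its classes.
\end{Theorem}

\proof
The stabilizer of $\infty$ in $G$ is $A=\mathrm{AGL}(1,q^n)$. It is transitive on the blocks through $\infty$. Indeed, if $\infty\in gL$, then $g^{-1}(\infty)\in L$, so $gh\in A$ for some $h\in H$, and $gL=ghL$. Since $g\PP_\varphi[B]=\PP_\varphi[gB]$ for $g\in G$, the group $A$ preserves every $\mathcal{R}_\varphi$ and is transitive on its classes.

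Let $\varphi,\psi$ be discordant. To prove that $\mathcal{R}_\varphi$ and $\mathcal{R}_\psi$ are orthogonal, it suffices, by the transitivity of $A$, to compare $\PP_\varphi[L]$ with $\PP_\psi[M]$, where $M$ is any block through $\infty$. A common block through $\infty$ equals both $L$ and $M$. A common block $B$ avoiding $\infty$ belongs to $\PP_\varphi$ and to $\PP_\psi(M)$, so $\Lambda(B)=M$ by (\ref{sym}). Lemma \ref{second} now gives the following.
\begin{itemize}
\item If $M=L$, then $L$ is the only common block.
\item If $M\neq L$, then every common block avoids $\infty$, and there is at most one.
\end{itemize}
Thus $\mathcal{R}_\varphi$ and $\mathcal{R}_\psi$ are orthogonal.

Finally, choose representatives $x_1,\ldots,x_N$ of the $H$-orbits on $\Omega$. For each $f\in\mathcal{I}$, define a labeling by $\varphi_f(hx_i)=h\cdot f$. Since every $h\in H$ permutes $\mathcal{I}$, these $q(q-1)/2$ labelings are pairwise discordant.
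\qed

\medskip
The first cases with $n=3$ are as follows.
\begin{center}
\begin{tabular}{c c c c}
$q$ & design & classes in a resolution & orthogonal resolutions obtained\\ \hline
$3$ & $\mathrm{S}(3,4,28)$ & $117$ & $3$\\
$4$ & $\mathrm{S}(3,5,65)$ & $336$ & $6$\\
$5$ & $\mathrm{S}(3,6,126)$ & $775$ & $10$\\
$7$ & $\mathrm{S}(3,8,344)$ & $2793$ & $21$
\end{tabular}
\end{center}

\begin{Corollary}\label{iff}
\begin{itemize}
\item[$(1)$] For $q\geq 3$, the system $\Sph(q,n)$ is doubly resolvable if and only if $n$ is odd.
\item[$(2)$] For every $m\geq 1$, there is an $\mathrm{SQS}(3^{2m+1}+1)$ with three mutually orthogonal resolutions.
\item[$(3)$] Let $3<k<v$. An $\mathrm{S}(3,k,v)$ with a $3$-transitive automorphism group is resolvable if and only if $k$ divides $v$.
\end{itemize}
\end{Corollary}

\proof
Parts (1) and (2) follow from Theorem \ref{main} and the fact that $q+1$ does not divide $q^n+1$ when $n$ is even. For (3), use Theorem \ref{kantor}. The planes of a binary affine space are resolved by parallelism, the spherical geometries are covered by (1), and $6$ does not divide $22$.
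\qed

\medskip
We now turn to even $n$. Construction \ref{C1} still colors all blocks outside the inversive subplanes through $\infty$, as well as all blocks through $\infty$. The remaining blocks will be grouped into families of concentric circles, that is, into linear flocks of these subplanes.

\begin{Theorem}\label{even}
Let $q$ be a prime power, let $n$ be even, and let $r$ be as in $(\ref{br})$. Then
$$r+\frac{2q^{n-1}}{q-1}\ \leq\ \chi'(\Sph(q,n))\ \leq\ r+\frac{q^2(q^n-1)}{q^2-1}.$$
In particular, $r<\chi'(\Sph(q,n))<(1+q^{2-n})r$.
\end{Theorem}

\proof
Since $q^n+1\equiv 2\pmod{q+1}$, a $\mathrm{PPC}$ has at most $(q^n-1)/(q+1)$ blocks. By (\ref{br}), the number of colors is at least
$$\frac{b(q+1)}{q^n-1}=\frac{q^{n-1}(q^n+1)}{q-1}=r+\frac{2q^{n-1}}{q-1}.$$

For the upper bound, put $E=\F_{q^2}$ and choose any labeling $\varphi$. (If $n=2$, then $\Omega$ and $\PP_\varphi$ are empty.) Apply Construction \ref{C1} with $z=\infty$ to the neighbor system of Construction \ref{C3}. This gives $r$ $\mathrm{PPC}$s. By (\ref{omega}), the blocks that they omit are the blocks $gL$ with $g^{-1}(\infty)\in E\setminus K$.

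Let $gL$ be such a block, and put $\omega=g^{-1}(\infty)$. The element $\kappa(y)=(y-\omega^q)/(y-\omega)$ of $G$ maps $L$ onto the group $U=\{z\in E:z^{q+1}=1\}$, and maps $\omega$ to $\infty$. Thus $U$ is a block and $g\kappa^{-1}$ fixes $\infty$. It follows that $gL=\alpha+\beta U$ for some $\alpha\in F$ and $\beta\in F^*$.

Choose representatives $\beta_1,\ldots,\beta_s$ of the cosets of $E^*$ in $F^*$, where $s=(q^n-1)/(q^2-1)$. For each $i$, choose an $E$-subspace $W_i$ with $F=W_i\oplus\beta_iE$. For $1\leq i\leq s$ and $\varepsilon\in E$, let
$$\mathcal{Q}_{i,\varepsilon}=\{w+\beta_i\varepsilon+\beta_i\gamma U: w\in W_i,\ \gamma\in E^*\}.$$
Blocks of $\mathcal{Q}_{i,\varepsilon}$ with different $w$ lie in different cosets of $\beta_iE$. Two blocks with the same $w$ are equal or disjoint, because the same is true of the cosets $\gamma U$. Hence $\mathcal{Q}_{i,\varepsilon}$ is a $\mathrm{PPC}$.

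Every block $\alpha+\beta U$ lies in one of these $q^2s$ classes: write $\beta=\beta_i\gamma$ and then $\alpha=w+\beta_i\varepsilon$. This proves the upper bound. The last assertion holds because $q^2s/r=q^{3-n}/(q+1)$.
\qed

\section{Summary and open problems}

We resolved the spherical geometries by attaching to each block a partition of the remaining points into orbits of subgroups of order $q+1$ of its stabilizer. The partitions are governed by irreducible quadratics over $\F_q$, and choices that disagree everywhere give orthogonal resolutions. This settles the existence of orthogonal resolutions of $\Sph(q,n)$ for all $q\geq 3$ and all $n$. We have not shown that the number $q(q-1)/2$ is best possible, and for even $n$ we have only bounded the chromatic index. The following questions remain.
\begin{itemize}
\item[(1)] Find the largest number $d$ of mutually orthogonal resolutions of $\Sph(q,n)$ for odd $n$. The $d$ classes containing a fixed block have no other block in common pairwise, so $d\leq(b-1)/(m-1)$, where $m=(q^n+1)/(q+1)$. For $n=3$ this bound has order $q^4$, while Theorem \ref{main} gives $d\geq(m-1)/2$.
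\item[(2)] Determine $\chi'(\Sph(q,n))$ for even $n$. The gap is relatively largest for the Miquelian inversive planes, where Theorem \ref{even} gives $q^2+q+3\leq\chi'(\Sph(q,2))\leq 2q^2+q$.
\item[(3)] For which $q$ and odd $n$ can the blocks of $\Sph(q,n)$ be partitioned into Steiner systems $\mathrm{S}(2,q+1,q^n+1)$?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{DS} J. H. Dinitz and D. R. Stinson, Room squares and related designs, in: {\em Contemporary Design Theory}, Wiley, New York, 1992.

\bibitem{Hartman80} A. Hartman, Doubly and orthogonally resolvable quadruple systems, in: {\em Combinatorial Mathematics VII}, Lecture Notes in Math. 829, Springer, 1980.

\bibitem{Hartman87} A. Hartman, The existence of resolvable Steiner quadruple systems, {\em J. Combin. Theory Ser. A} 44 (1987).

\bibitem{JiZhu} L. Ji and L. Zhu, Resolvable Steiner quadruple systems for the last 23 orders, {\em SIAM J. Discrete Math.} 19 (2005).

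\bibitem{Kantor} W. M. Kantor, Homogeneous designs and geometric lattices, {\em J. Combin. Theory Ser. A} 38 (1985).

\bibitem{Keevash} P. Keevash, The existence of designs II, arXiv:1802.05900.

\bibitem{KMM} E. S. Kramer, S. S. Magliveras and D. M. Mesner, Some resolutions of $S(5,8,24)$, {\em J. Combin. Theory Ser. A} 29 (1980).

\bibitem{Laue} R. Laue, Resolvable $t$-designs, {\em Des. Codes Cryptogr.} 32 (2004).

\bibitem{MN} R. C. Mullin and E. Nemeth, An existence theorem for Room squares, {\em Canad. Math. Bull.} 12 (1969).

\bibitem{PS} N. Pippenger and J. Spencer, Asymptotic behavior of the chromatic index for hypergraphs, {\em J. Combin. Theory Ser. A} 51 (1989).

\bibitem{XBJ} J. Xu, J. Bao and L. Ji, Doubly resolvable Steiner quadruple systems of orders $2^{2n+1}$, {\em Des. Codes Cryptogr.} 88 (2020).

\end{thebibliography}

\end{document}
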